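# A short proof of sure early selection by best subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Wu proved that a lower bound on the *minimum projected signal margin* prevents all near best subsets of a given size, up to the true sparsity, from containing a false variable. We give a short, self-contained proof. It applies the triangle inequality before squaring, so the linear and quadratic noise terms of the original proof never appear. What remains is one Gaussian integral and one union bound. The proof gives an explicit constant and a smaller failure probability, and it covers the whole early path on a single event.

## 1. The theorem

Let $y=\mu+\varepsilon$ with $\mu=X\beta^*$, where $X\in\mathbb R^{n\times p}$ is any fixed matrix. A random design independent of the noise is handled by conditioning. Let $S^*$ be the support of $\beta^*$ and $s^*=|S^*|$. We assume $1\le s^*<p$, since otherwise there is nothing to prove.

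The noise coordinates are independent and centered, with $\|\varepsilon_i\|_{\psi_2}\le\sigma$, that is,
$$
\mathbb E\exp(\varepsilon_i^2/\sigma^2)\le 2 .
$$
Centering is implicit in Zhu and Wu [1], whose proof uses it.

For $S\subseteq[p]$, let $P_S$ be the orthogonal projection onto the span of the columns indexed by $S$. Put
$$
L_S=\|y-P_Sy\|^2,\qquad P_{S|T}=P_S-P_{S\cap T}.
$$
Then $P_{S|T}$ is the orthogonal projection onto a subspace of the range of $P_S$.

Let $|S|=s\le s^*$ and $S\not\subseteq S^*$. The *optimal feature swap* $\Phi(S)$ maximizes $\|P_T\mu\|$ over the sets $T$ of size $s$ with $S\cap S^*\subseteq T\subseteq S^*$. Ties are broken arbitrarily. The projected signal margin and its minimum are
$$
\mathfrak m(S)=\frac{\|P_{\Phi(S)|S}\,\mu\|-\|P_{S|\Phi(S)}\,\mu\|}{|\Phi(S)\setminus S|^{1/2}},
\qquad
\mathfrak m_*(s)=\min_{|S|=s,\ S\not\subseteq S^*}\mathfrak m(S).
$$
For $0\le\eta<1$, the *near best subsets* are
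$$
\mathbb S(s,\eta)=\Big\{S:\ |S|=s,\ \ L_S\le\min_{|T|=s}L_T+\eta\,\mathfrak m_*(s)^2\Big\}.
$$
A set has false discovery proportion zero exactly when it is contained in $S^*$. The hypothesis $\log p\gtrsim s^*$ of [1] means that $s^*\le K\log p$ for a universal constant $K$.

**Theorem 1.** *Suppose $s^*\le K\log p$. Put $C=\sqrt{2K+4}$ and let $\xi>C$. With probability at least*
$$
1-p^{-(\xi^2-C^2)/2},
$$
*the following holds simultaneously for all $1\le s\le s^*$ and $0\le\eta<1$: if*
$$
\mathfrak m_*(s)\ge\frac{8\xi\sigma\sqrt{\log p}}{1-\eta},\tag{1}
$$
*then every set in $\mathbb S(s,\eta)$ is contained in $S^*$.*

The main theorem of Zhu and Wu [1, Theorem 2.1] gives this conclusion under the same condition (1), for one pair $(s,\eta)$. Its failure probability is at most $Csp^{-2(C^{-2}\xi^2-1)}$ for some universal $C\ge1$. Our constant satisfies $C^2\ge4$, so
$$
p^{-(\xi^2-C^2)/2}\le p^{-2(C^{-2}\xi^2-1)}\le Csp^{-2(C^{-2}\xi^2-1)}.
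$$
Thus Theorem 1 contains their theorem at full strength.

## 2. Previous work and what is new

For exact recovery, the case $s=s^*$, margin conditions were developed by Shen, Pan, Zhu and Zhou [2] and by Guo, Zhu and Fan [3], and refined by Roy, Tewari and Zhu [4]. Zhang, Liu and Yang [5] recently extended this approach to penalized selection over general model collections. These consistency results compare candidate models with $S^*$ itself.

The swap $\Phi$, the margin $\mathfrak m_*$ and the theorem for $s<s^*$ are due to Zhu and Wu. The only previous proof I know is theirs [1, Appendix B.1]. It proceeds as follows.

- It expands $L_S-L_{\Phi(S)}$ into a signal term, a linear form in the noise and an indefinite quadratic form in the noise. It divides the signal term into three shares.
- It bounds the linear form by Hoeffding's inequality, and compares the variance proxy with the signal term.
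- It bounds the quadratic form by two applications of the Hanson–Wright inequality, after cancelling two expectations.
- For each form it takes a union bound over both the true and the false parts of $S$.

Two observations replace these steps.

1. **Compare norms before squaring.** The margin is a difference of two norms. Replacing $\mu$ by $y$ changes each by at most a norm of projected noise. Zhu and Wu factor a difference of squares for the signal $\mu$. Doing so for the data $y$ makes the expansion unnecessary.
2. **Use one subspace for each set of false variables.** If $S\setminus S^*=B$, the entire comparison takes place in the range of $P_{S^*\cup B}$. The true part of $S$ need not be counted, and the good event does not depend on $s$, $\eta$ or $\Phi$.

The only probabilistic input is then Lemma 2, which is proved in full below. That lemma is standard. Its scalar estimate follows [6, Proposition 2.5.2], and I take the Gaussian averaging from Hsu, Kakade and Zhang [7]. Bounding the noise over supersets of the true model is also familiar from the analysis of overfitting, as in [8]. The contribution here is the reduction of Theorem 1 to this one elementary bound.

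## 3. The proof

Dividing $y$, $\beta^*$ and $\varepsilon$ by $\sigma$, we may assume $\sigma=1$.

**Lemma 2.** *If $R$ is an orthogonal projection of rank $r$, then $\mathbb E\,e^{\|R\varepsilon\|^2/8}\le2^{r/2}$.*

*Proof.* For $|\lambda|\le1$, the inequality $e^x\le x+e^{x^2}$ and Jensen's inequality give $\mathbb Ee^{\lambda\varepsilon_i}\le\mathbb Ee^{\lambda^2\varepsilon_i^2}\le2^{\lambda^2}$. For $|\lambda|>1$, the inequality $\lambda x\le\lambda^2/4+x^2$ gives $\mathbb Ee^{\lambda\varepsilon_i}\le2e^{\lambda^2/4}$. Both bounds are at most $e^{\lambda^2}$, so by independence
$$
\mathbb E\,e^{\langle v,\varepsilon\rangle}\le e^{\|v\|^2}\qquad(v\in\mathbb R^n).\tag{2}
$$
Let $g\sim N(0,I_n)$ be independent of $\varepsilon$. Integrating $e^{\langle Rg,\varepsilon\rangle/2}$ in the two possible orders gives
$$
\mathbb E\,e^{\|R\varepsilon\|^2/8}
=\mathbb E\,e^{\langle Rg,\varepsilon\rangle/2}
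\le\mathbb E\,e^{\|Rg\|^2/4}
=\big(\mathbb E\,e^{g_1^2/4}\big)^r=2^{r/2}.\qquad\blacksquare
$$

*Proof of Theorem 1.* Let $E$ be the event that
$$
\|P_{S^*\cup B}\,\varepsilon\|<2\xi\sqrt{|B|\log p}\tag{3}
$$
for every $B\subseteq[p]\setminus S^*$ with $1\le|B|\le s^*$.

**Step 1: $E$ is likely.** By Lemma 2 and Markov's inequality, a set $B$ of size $t\le s^*$ violates (3) with probability at most $2^{(s^*+t)/2}p^{-\xi^2t/2}\le p^{K-\xi^2t/2}$. There are at most $p^t$ such sets. Since $\xi>2$ and $p\ge2$,
$$
\mathbb P(E^c)\le p^K\sum_{t\ge1}p^{(1-\xi^2/2)t}\le2p^{K+1-\xi^2/2}\le p^{-(\xi^2-C^2)/2}.
$$

**Step 2: $E$ implies the conclusion.** Suppose that $E$ and (1) hold, and write $m=\mathfrak m_*(s)$. Let $S$ have size $s$, and suppose $B=S\setminus S^*$ has $t\ge1$ elements. Put
$$
T=\Phi(S),\qquad U=P_{T|S},\qquad V=P_{S|T}.
$$
Since $|T\setminus S|=t$, the definition of the margin gives $\|U\mu\|-\|V\mu\|\ge m\sqrt t$.

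Both $U$ and $V$ project onto subspaces of the range of $P_{S^*\cup B}$. So, by (3) and (1), both $\|U\varepsilon\|$ and $\|V\varepsilon\|$ are less than $\frac{1-\eta}4m\sqrt t$. The triangle inequality yields
$$
\|Uy\|-\|Vy\|>m\sqrt t-\frac{1-\eta}2\,m\sqrt t=\frac{1+\eta}2\,m\sqrt t\ge\sqrt\eta\,m .
$$
As $P_T-P_S=U-V$, it follows that
$$
L_S-L_T=\|Uy\|^2-\|Vy\|^2\ge\big(\|Uy\|-\|Vy\|\big)^2>\eta m^2 .
$$
Hence $S\notin\mathbb S(s,\eta)$. $\blacksquare$

## 4. Remarks

**Degenerate designs and dependent noise.** The cancellation of expectations in [1] takes $U$ and $V$ both to have rank $t$. This can fail, for instance when two false columns coincide. The proof above needs only an upper bound on rank. It uses the noise only through (2), so it also covers dependent noise satisfying (2). The standing assumption $s^*<n$ of [1] is not needed.

**False discovery proportion at most $q$.** Step 2 works for any $m$ that is at most $\mathfrak m(S)$ and at least the right side of (1). Take $m$ to be the minimum margin over the size-$s$ sets with at least $\lceil qs\rceil$ false variables, and suppose it meets that lower bound. On $E$, none of these sets is within $\eta m^2$ of the optimum. This is [1, Corollary 2.1].

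**Screen then select.** The better set $T$ lies in $S^*$, so it is available inside any screened set $\widetilde S\supseteq S^*$, even one chosen from the data. The conclusion therefore holds for the near best subsets of $\widetilde S$, with $\mathbb P(S^*\not\subseteq\widetilde S)$ added to the failure probability. This is [1, Theorem 3.1].

## Appendix. The partial converses

This appendix is not needed for Theorem 1. It shows that comparing norms before squaring also shortens the partial converses [1, Theorems 2.2 and 2.3].

Let $\varepsilon\sim N(0,I_n)$, which satisfies (2). As in [1], we use two classical facts.

- *Sudakov's inequality* (see [9, Theorem 5.30]; the constant $1/4$ suffices here). If $u_1,\dots,u_N$ have pairwise distances at least $\delta$, then $\mathbb E\max_j\langle u_j,\varepsilon\rangle\ge\frac\delta4\sqrt{\log N}$.
- *Gaussian concentration* [10, Theorem 5.6]. If $F$ is an $\ell$-Lipschitz function of $\varepsilon$, then $\mathbb P(F\le\mathbb EF-x)\le e^{-x^2/(2\ell^2)}$ for $x\ge0$.

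Let $S^\dagger$ maximize $\|P_T\mu\|$ over the $s$-subsets $T$ of $S^*$. Fix $j_0\in S^\dagger$, and put $S_0=S^\dagger\setminus\{j_0\}$ and $S_j=S_0\cup\{j\}$. Let $u_j$ be the unit vector along $(I-P_{S_0})X_j$, or zero if that vector vanishes.

Let $0<\delta,c<1$ and $h=\delta\sqrt{c\log p}$. Assume there is a set $J\subseteq[p]\setminus S^*$ with $|J|\ge\max(p^c,3)$ such that:

- the $u_j$, $j\in J$, are unit vectors at pairwise distance at least $\delta$;
- $\mathfrak m(S_j)<h/20$ for all $j\in J$.

**Proposition 3.** *Let $\pi$ be the probability that some $s$-subset $T$ of $S^*$ has $L_T\le\min_{j\in J}L_{S_j}$.*

*(a) If $s=1$ and $\|P_{S^\dagger}\mu\|\ge\xi h$ with $\xi>8$, then*
$$\pi\le s^*\big(e^{-\xi h^2}+e^{-h^2/512}\big).$$

*(b) Let $2\le s<s^*$ and $\xi>2$. If $\|P_{S^\dagger|T}\mu\|-\|P_{T|S^\dagger}\mu\|\ge\xi\sqrt{|S^\dagger\setminus T|\log p}$ for every $s$-subset $T$ of $S^*$, then*
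$$\pi\le e^{-\xi h^2/4}+e^{-h^2/512}+p^{2-\xi^2/32}.$$

These imply the bounds of [1] with $c_1=1/512$ and $c_2=1/32$. The condition $|J|\ge3$ is automatic in their Theorem 2.2, which assumes $h>1$. Relative to their Theorem 2.3 on its range $s<s^*$, it is an added assumption that excludes only $|J|=2$.

*Proof.* Put $a=|\langle u_{j_0},\mu\rangle|$. For every $j\notin S_0$ we have $L_{S_j}=L_{S_0}-\langle u_j,y\rangle^2$. For $j\in J$, the set $S^\dagger$ is an optimal swap of $S_j$, so $\mathfrak m(S_j)=a-|\langle u_j,\mu\rangle|$.

Choose $J'\subseteq J$ of size at least $\lceil|J|/2\rceil\ge\sqrt{|J|}$ on which $\langle u_j,\mu\rangle$ does not change sign. Negating all these $u_j$ if necessary, we have $\langle u_j,\mu\rangle>a-h/20$ on $J'$.

Fix $k\in S^*\setminus S_0$ and choose $w=\pm u_k$ with $0\le\langle w,\mu\rangle\le a$. Outside an event of probability at most $e^{-a^2/8}$ we have $\langle w,\varepsilon\rangle\ge-a/2$, and hence $|\langle w,y\rangle|\le a+\langle w,\varepsilon\rangle$. In that case $L_{S_k}\le\min_{j\in J}L_{S_j}$ forces
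$$
F:=\max_{j\in J'}\langle u_j-w,\varepsilon\rangle\le h/20 .
$$
But $F$ is $2$-Lipschitz, and Sudakov's inequality gives $\mathbb EF\ge h/(4\sqrt2)>h/20+h/8$. Therefore
$$
\mathbb P\Big(L_{S_k}\le\min_{j\in J}L_{S_j}\Big)\le e^{-a^2/8}+e^{-h^2/512}.\tag{4}
$$
For (a), use $a\ge\xi h$ and sum (4) over $k\in S^*$.

For (b), the hypothesis with $T=S_k$ and $k\in S^*\setminus S^\dagger$ gives $a\ge\xi\sqrt{\log p}\ge\xi h$. So (4) with $k=j_0$ gives the first two terms. It remains to bound the probability that $L_T<L_{S^\dagger}$ for some $s$-subset $T$ of $S^*$.

Let $t=|S^\dagger\setminus T|\ge1$ and $R=P_{T\cup S^\dagger}-P_{T\cap S^\dagger}$. This projection has rank at most $2t$, and its range contains those of $P_{S^\dagger|T}$ and $P_{T|S^\dagger}$. By the triangle inequality, $L_T<L_{S^\dagger}$ forces $\|R\varepsilon\|\ge\frac\xi2\sqrt{t\log p}$. By Lemma 2, this has probability at most $2^tp^{-\xi^2t/32}$.

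For each $t$ there are at most $(s(s^*-s))^t\le(p^2/4)^t$ such sets $T$. We may assume $\xi\ge8$, since otherwise (b) is trivial. The total is then at most $\sum_{t\ge1}2^{-t}p^{(2-\xi^2/32)t}\le p^{2-\xi^2/32}$. $\blacksquare$

## References

1. Z. Zhu and S. Wu, *On sure early selection of the best subset*, arXiv:2107.06939. Numbering follows the arXiv version.
2. X. Shen, W. Pan, Y. Zhu and H. Zhou, *On constrained and regularized high-dimensional regression*, Ann. Inst. Statist. Math. 65 (2013).
3. Y. Guo, Z. Zhu and J. Fan, *Best subset selection is robust against design dependence*, arXiv:2007.01478.
4. S. Roy, A. Tewari and Z. Zhu, *Understanding best subset selection: a tale of two c(omplex)ities*, arXiv:2301.06259.
5. Y. Zhang, W. Liu and Y. Yang, *A unified descriptive-complexity framework for model selection under correlated designs*, arXiv:2608.26618.
6. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
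7. D. Hsu, S. M. Kakade and T. Zhang, *A tail inequality for quadratic forms of subgaussian random vectors*, Electron. Commun. Probab. 17 (2012); arXiv:1110.2842.
8. J. Chen and Z. Chen, *Extended Bayesian information criteria for model selection with large model spaces*, Biometrika 95 (2008).
9. M. J. Wainwright, *High-Dimensional Statistics: A Non-Asymptotic Viewpoint*, Cambridge University Press, 2019.
10. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
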